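\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spt}{spt}

\title{Alexandrov's theorem for capillary drops of finite perimeter:\\ the sharp range of contact angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

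\begin{abstract}
We study volume-constrained critical points of the capillary energy in a half space of $\R^{n+1}$ among all sets of finite perimeter. For every contact angle $\theta\in[\pi/2,\pi)$ we prove, with no regularity assumption, that they are finite unions of balls and spherical caps of one radius. For every $\theta\in(0,\pi/2)$ and $n\ge2$ we show that this statement is false. The rigidity rests on a blowup analysis at a point where a spherical cap with a sharp angle touches the drop. The counterexamples are rings in tension that enclose layers of compressed caps.
\end{abstract}

\noindent\textbf{MSC codes.} 49Q20, 53A10, 35R35, 76B45.

\section{Introduction}
Fix an integer $n\ge1$, an angle $\theta\in(0,\pi)$, and the half space $\Omega:=\R^n\times(0,\infty)$ with inner normal $e$. The \emph{capillary energy} of a set $E\subset\Omega$ of finite perimeter is
\[
C_\theta(E):=P(E,\Omega)-\cos\theta\,\cH^n(\mathrm{Tr}(E)),
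\]
where $\mathrm{Tr}(E)\subset\partial\Omega$ is the wetted region. A smooth set is critical for $C_\theta$ at fixed volume when, for some constant $\lambda$,
\begin{equation}\label{eq:smooth}
\begin{cases}
H_E=\lambda&\text{on }\partial E\cap\Omega,\\
\nu_E\cdot e=\cos\theta&\text{on }\overline{\partial E\cap\Omega}\cap\partial\Omega.
\end{cases}
\end{equation}
Here $\nu_E$ is the outer normal and $H_E$ is the mean curvature, positive for balls. These are the laws of Laplace and Young for a drop resting on a wall. The wall is called hydrophilic if $\theta<\pi/2$ and hydrophobic if $\theta>\pi/2$; see \cite[Chapter 19]{M12}.

\medskip
Wente \cite{W80} extended Alexandrov's soap bubble theorem to \eqref{eq:smooth}: a bounded, connected, smooth solution that meets the wall is a spherical cap. Jia, Wang, Xia and Zhang \cite{JWXZ} gave another proof through a Heintze--Karcher inequality in the style of Montiel and Ros, and \cite{JZ} contains a quantitative version.

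The energy is naturally defined on sets of finite perimeter, and its critical points in this class may be singular. Without a wall, Delgadino and Maggi \cite{DM19} proved that they are finite unions of equal balls. Xia and Zhang \cite{XZ} posed the corresponding classification problem for $C_\theta$. They obtained unions of balls and caps when the contact line is a smooth manifold and the singular set is $\cH^{n-1}$-null. The closest result to ours is due to De Rosa, Neumayer and Resende \cite{DNR}. They removed all regularity assumptions for angles between $90^\circ$ and $120^\circ$. For the remaining hydrophobic angles they assume that the tangential part of the capillary boundary is $\cH^n$-null.

We determine exactly when the classification holds. It holds unconditionally for all $\theta\ge\pi/2$ (Theorem \ref{thm:rigid}), and for $n\ge2$ it fails for every $\theta<\pi/2$ (Theorem \ref{thm:exotic}). The case $n=1$, $\theta<\pi/2$ is not treated.

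\medskip
Our starting point is an idea from Jang's construction of volume-preserving flat flows with contact angle \cite{J25}. He compares the drop with spherical caps whose angle strictly violates Young's law. A blowup shows that such a cap cannot touch the drop on the wall, even at a singular point, so that only interior information is needed at the touching point. Jang shrinks caps from outside to confine the flow. We grow them from inside to obtain a Heintze--Karcher inequality.

The blowup in \cite{J25} concerns minimizers, and it relies on the density estimates and the form of Young's law proved for them in \cite{DePM15}. Neither is available for critical points. We prove a density estimate up to the wall (Proposition \ref{prop:density}), which shows in particular that the whole contact set is $\cH^n$-null. It uses the principle, also found in \cite{DEGL}, that a surface near a wall must be tilted where the density is less than one. We then replace Young's law by a balance of forces on the tangent cone.

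For $\theta<\pi/2$ this balance no longer excludes the touching, because two drops can share a piece of contact line and both meet the wall there at an angle larger than $\theta$. They then push each other apart. We hold many such drops together with a ring-shaped drop, which is in tension. The idea of balancing tension against compression comes from Kapouleas's immersed surfaces of constant mean curvature \cite{K91}. In our construction the compression is carried by small contact regions, as in Hertz's problem in elasticity, and these are found from a thin obstacle problem.

\medskip
Section \ref{sec:main} fixes notation and states the results. Section \ref{sec:properties} proves the density estimate and then Theorem \ref{thm:rigid}, assuming Proposition \ref{prop:caps} on spherical caps. That proposition is proved in Section \ref{sec:caps}. Section \ref{sec:exotic} proves Theorem \ref{thm:exotic} and can be read independently. The constant $C$ may change from line to line.

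\section{Preliminaries and main results}\label{sec:main}
We write $c:=\cos\theta$, $s:=\sin\theta$, and $x=(x',z)\in\R^n\times\R$. Open balls in $\R^{n+1}$ and $\R^n$ are denoted by $B_r(x)$ and $B'_r(x')$, and $\omega_n:=\cH^n(B_1')$. For a set $E\subset\Omega$ of finite perimeter we put
\[
T:=\mathrm{Tr}(E),\qquad \mu:=\cH^n\llcorner(\partial^*E\cap\Omega),\qquad K:=\spt\mu .
\]
A vector field $X=(X',X\cdot e)\in C^1_c(\R^{n+1},\R^{n+1})$ is \emph{admissible} if $X\cdot e=0$ on $\partial\Omega$.

\begin{defn}
A set $E\subset\Omega$ of finite perimeter with $0<|E|<\infty$ is \emph{critical} if there is $\lambda\in\R$ such that, for every admissible $X$,
\begin{equation}\label{eq:EL}
\int\dv_{\partial E}X\,d\mu-c\int_T\dv'X'\,d\cH^n=\lambda\int X\cdot\nu_E\,d\mu .
\end{equation}
\end{defn}

By the usual Lagrange multiplier argument, this means that $C_\theta$ is stationary under the smooth deformations of $\overline\Omega$ that preserve $|E|$.

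\begin{theorem}[Rigidity for non-acute angles]\label{thm:rigid}
Let $n\ge1$ and $\theta\in[\pi/2,\pi)$. A set is critical if and only if, up to a null set, it is a finite disjoint union of sets $B_r(x_i)\cap\Omega$ with a common radius $r$, where for each $i$ either $B_r(x_i)\subset\Omega$ or $x_i\cdot e=-r\cos\theta$.
\end{theorem}

\begin{theorem}[Failure for every acute angle]\label{thm:exotic}
Let $n\ge2$ and $\theta\in(0,\pi/2)$. There is a compactly supported Lipschitz function $u\ge0$ on $\R^n$ such that $\{0<z<u(x')\}$ is critical and one of the finitely many components of $\{u>0\}$ is homeomorphic to $\mathbb S^1\times\R^{n-1}$. In particular, this critical set is not a disjoint union of balls and spherical caps.
\end{theorem}

We use the monotonicity formula and Allard's regularity theorem as in \cite{S83}, and two maximum principles. For a smooth function $g$ with $\nabla g\ne0$, let $H_g:=\dv(\nabla g/|\nabla g|)$. Let $V$ be an $n$-varifold in an open subset of $\R^{n+1}$.
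\begin{itemize}
\item[(M1)] If the mean curvature of $V$ is bounded by $\Lambda$ and $g|_{\spt\|V\|}$ has a local minimum at $x$, then $H_g(x)\ge-\Lambda$; see \cite{W16}.
\item[(M2)] If $V$ is stationary, and $\spt\|V\|$ lies on one side of a connected smooth minimal hypersurface and touches it, then $\spt\|V\|$ contains that hypersurface; see \cite{SW89}.
\end{itemize}

\section{Properties of critical sets}\label{sec:properties}
In this section and the next, $\theta\ge\pi/2$, so that $c=-|c|$, and $E$ is critical. The interior monotonicity formula gives
\begin{equation}\label{eq:interior}
\mu(B_r(x))\ge e^{-|\lambda|r}\omega_nr^n\qquad\text{if }x\in K\text{ and }B_r(x)\subset\Omega .
\end{equation}
Hence $|K|=0$, and we take $E$ to be a union of components of $\Omega\setminus K$. By Allard's theorem, $\partial^*E\cap\Omega$ is relatively open in $K$ and is smooth with $H_E=\lambda$. We call its points \emph{regular}.

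The left side of \eqref{eq:EL} is the first variation of a varifold with weight $\hat\mu:=\mu+|c|\cH^n\llcorner T$. Radial fields centered on the wall are admissible. Thus, as in \cite{KT17}, the monotonicity formula holds for this varifold at every $y\in\partial\Omega$. In particular,
\begin{equation}\label{eq:mono}
r\mapsto e^{|\lambda|r}r^{-n}\hat\mu(B_r(y))\quad\text{is nondecreasing.}
\end{equation}

\subsection{Density estimates up to the wall}

\begin{proposition}\label{prop:density}
There are $c_0,r_0>0$ such that $\mu(B_r(x))\ge c_0r^n$ for all $x\in K$ and $r\le r_0$.
\end{proposition}
\begin{proof}
We claim that if $\ep=\ep(n,\theta)$ is small, $y\in\partial\Omega$ and $|\lambda|r\le\ep$, then
\begin{equation}\label{eq:decay}
\mu(B_r(y))\le\ep r^n\quad\Longrightarrow\quad\mu(B_{r/4}(y))\le\ep(r/4)^n .
\end{equation}
Rescale so that $y=0$, $r=1$ and $|\lambda|\le\ep$. Put $b:=(1+|c|)/2<1$. By \eqref{eq:mono}, for small $\ep$,
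\begin{equation}\label{eq:below-one}
\mu(B_\rho(w))\le e^{\ep}(2^n\ep+|c|\omega_n)\rho^n\le b\,\omega_n\rho^n\qquad\text{for }w\in\partial\Omega\cap B_{1/2},\ \rho\le\tfrac12 .
\end{equation}
By \eqref{eq:interior}, $z\le C\ep^{1/n}$ on $K\cap B_{1/2}$.

Next, there is $L=L(n,\theta)$ such that, for small $\ep$, every $x=(x',h)\in K\cap B_{1/4}$ with $h>0$ satisfies
\begin{equation}\label{eq:tilt}
\int_{B_{Lh}(x)}\big(1-(\nu_E\cdot e)^2\big)\,d\mu\ge h^n/L .
\end{equation}
Otherwise take counterexamples with $L\to\infty$ and $\ep\to0$, move $(x',0)$ to the origin, and dilate by $1/h$. By \eqref{eq:below-one}, a subsequence converges to a stationary varifold $V$ in $\Omega$ with $\|V\|(B_\rho\cap\Omega)\le b\,\omega_n\rho^n$ for all $\rho$. All its tangent planes are horizontal. Stationarity then makes $\|V\|$ invariant under horizontal translations, so it is the product of $\cH^n$ and a measure $m$ on $(0,\infty)$. By \eqref{eq:interior} the density of $V$ at the point $e$ is at least one, and so $m(\{1\})\ge1$. Thus $(\rho^2-1)^{n/2}\le b\rho^n$ for all $\rho>1$, which is false. This proves \eqref{eq:tilt}.

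For small $\ep$ the balls in \eqref{eq:tilt} lie in $B_{1/3}$, and $\mu(B_{Lh}(x))\le Ch^n$ by \eqref{eq:below-one}. Besicovitch's covering theorem yields
\[
\mu(B_{1/4})\le C\int_{B_{1/3}}\big(1-(\nu_E\cdot e)^2\big)\,d\mu .
\]
Test \eqref{eq:EL} with $X=\phi^2z\,e$, where $\phi$ is a cutoff between $B_{1/3}$ and $B_{1/2}$. The wall term vanishes, and Young's inequality gives
\[
\int\phi^2\big(1-(\nu_E\cdot e)^2\big)\,d\mu\le\int\big(4z^2|\nabla\phi|^2+2|\lambda|z\phi^2\big)\,d\mu\le C\ep^{1+1/n}.
\]
This proves \eqref{eq:decay} for small $\ep$.

Now let $x=(x',h)\in K\cap\Omega$, $y=(x',0)$, $r\ge2h$ and $|\lambda|r\le\ep$. If $\mu(B_r(y))\le\ep r^n$, iterating \eqref{eq:decay} gives $\mu(B_{2h}(y))\le8^n\ep h^n$, contrary to \eqref{eq:interior}. Hence $\mu(B_{2r}(x))>\ep r^n$. Radii below $4h$ are covered by \eqref{eq:interior}. The estimate extends to all of $K$, since $K\cap\Omega$ is dense in $K$.
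\end{proof}

\begin{corollary}\label{cor:basic}
The set $E$ is bounded and $\lambda>0$. The set $\Sigma$ of non-regular points of $K$, which contains $K\cap\partial\Omega$, is compact and $\cH^n$-null. After a dilation that makes $\lambda=n$,
\begin{equation}\label{eq:Minkowski}
\int(1-c\,\nu_E\cdot e)\,d\mu=\mu(K)-c\,\cH^n(T)=(n+1)|E|.
\end{equation}
\end{corollary}
\begin{proof}
Since $\mu$ is finite, Proposition \ref{prop:density} shows that $K$ is compact and $\cH^n\llcorner K\le C\mu$. So $\cH^n(\Sigma)=0$, and $E$ is bounded because its volume is finite. The divergence theorem gives $\int\nu_E\cdot e\,d\mu=\cH^n(T)$. Taking $X=x$ near $\overline E$ in \eqref{eq:EL}, we get $\lambda(n+1)|E|=n\int(1-c\,\nu_E\cdot e)\,d\mu>0$.
\end{proof}

From now on $\lambda=n$.

\subsection{Touching from inside}
The next lemma is of a known type; compare \cite{Sch04,DM19}. We give a proof by the sliding argument of \cite{Sav07}.

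\begin{lemma}\label{lem:viscosity}
Let $x\in K\cap\Omega$, and let $g$ be smooth with $g(x)=0$ and $\nabla g(x)\neq0$. If $\{g<0\}\subset E$ near $x$, then $H_g(x)\ge n$.
\end{lemma}
\begin{proof}
Suppose $H_g(x)<n$. Choose orthonormal coordinates $(y,t)\in\R^n\times\R$ centered at $x$ in which $\{g<0\}=\{t<\varphi_0(y)\}$ and $D\varphi_0(0)=0$. Let $\varphi:=\varphi_0-|y|^4$ and $\mathcal M\varphi:=\dv(D\varphi/\sqrt{1+|D\varphi|^2})$. Fix a small $\rho$, and then $\delta\ll\rho^3$, so that
\begin{equation}\label{eq:test}
-\mathcal M(\varphi+\xi\cdot y)<n\qquad\text{for }|y|\le\rho,\ |\xi|\le\delta .
\end{equation}
For $|y|\le\rho$, let $f(y)$ be the least $t\in[-\rho,\rho]$ with $(y,t)\in K$, and let $f(y)=\rho$ if there is none. Then $f$ is lower semicontinuous, $f\ge\varphi+|y|^4$, and $f(0)=0$. The points with $-\rho\le t<f(y)$ lie in $E$. By (M1), $\mathcal Mf\le n$ in the viscosity sense.

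The inf-convolutions $f_k(y):=\min_w\{f(w)+k|y-w|^2\}$ are semiconcave and increase to $f$. For large $k$ they satisfy $\mathcal Mf_k\le n$ in $B'_{3\rho/4}$. Let $A_k$ be the set of minimum points of the functions $f_k-\varphi-\xi\cdot y$ with $|\xi|\le\delta$. For large $k$ it lies in $B'_{\rho/2}$. On $A_k$ the function $f_k$ is touched by paraboloids from both sides, so $D(f_k-\varphi)$ is a Lipschitz map from $A_k$ onto $\overline{B'_\delta}$. At almost every point of $A_k$ we have $D^2f_k\ge D^2\varphi$ and $\mathcal Mf_k\le n$, and hence $|D^2f_k|\le C$ independently of $k$. The area formula gives $\cH^n(A_k)\ge\delta^n/C$.

Thus $\limsup_kA_k$ has positive measure. Each of its points $y$ minimizes $f-\varphi-\xi\cdot y$ for some $|\xi|\le\delta$, and has $f(y)<\rho$. Since $\cH^n(\Sigma)=0$, we can choose $y$ so that $(y,f(y))$ is regular. Comparing mean curvatures there contradicts \eqref{eq:test}.
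\end{proof}

On the wall we have the following counterpart, for critical sets, of Jang's proposition on spherical caps \cite[Section 4]{J25}.

\begin{proposition}\label{prop:caps}
Let $B$ be an open ball with $B\cap\Omega\subset E$. Suppose that its outer normal satisfies $\nu_B\cdot e=\cos\alpha$ on $\partial B\cap\partial\Omega$, where $\theta<\alpha<\pi$. Then $\partial B\cap\partial\Omega\cap K=\emptyset$.
\end{proposition}

\subsection{Proof of Theorem \ref{thm:rigid}}
We assume Proposition \ref{prop:caps} here. The sets listed in the theorem are critical by \eqref{eq:smooth}, so we prove the converse.

Let $g$ be the gauge of the ball $B_1(-ce)$, and let $\Phi(\xi):=|\xi|-c\,\xi\cdot e$ be its support function. The function $\Psi:=\Phi^2/2$ is uniformly convex, of class $C^{1,1}$, and smooth away from $0$. We use the shifted distance of \cite{JWXZ,XZ},
\[
d(y):=\min_{x\in K}g(x-y)=\sup\{r:B_r(y-rce)\cap K=\emptyset\}.
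\]
It is Lipschitz, and locally semiconcave in $E$. Where it is differentiable, the minimizing point $x$ is unique. With $\nu:=-\nabla d/|\nabla d|$ we then have $\Phi(-\nabla d)=1$ and
\begin{equation}\label{eq:Z}
Z:=\nabla\Psi(-\nabla d)=\nu-ce=\frac{x-y}{d},\qquad Z\cdot\nabla d=-1,\qquad Z\cdot e\ge-\frac{y\cdot e}{d}.
\end{equation}

\emph{Step 1: a pointwise inequality.} Let $y\in E$ be a point where $d$ is twice differentiable, and put $r=d(y)$ and $B=B_r(y-rce)$. Then $B\cap\Omega\subset E$. If $x\in\partial\Omega$, then $\nu_B(x)\cdot e=c-y\cdot e/r<c$. By Proposition \ref{prop:caps}, $B$ must then be tangent to the wall, so that $(y',0)=x\in\Sigma$. Such points $y$ form a null set. We may therefore assume $x\in\Omega$.

Let $\kappa_1,\dots,\kappa_n$ be the eigenvalues of $\nabla\nu(y)$ on $\nu^\perp$. Since $g(x-\cdot)$ touches $d$ from above, $\kappa_i\ge-1/r$. For $\ep>0$, take a small smooth hypersurface through $y$ with normal $\nu$ and second fundamental form $\nabla\nu+\ep\,\mathrm{Id}$ at $y$. Near $y$ it lies in $\{d\ge r\}$. Its parallel hypersurface at distance $r$, translated by $-rce$, therefore touches $K$ at $x$ from inside $E$. Apply Lemma \ref{lem:viscosity} and let $\ep\to0$. We find $\kappa_i>-1/r$ and
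\begin{equation}\label{eq:kappa}
\sum_{i=1}^n\frac{\kappa_i}{1+r\kappa_i}\ge n .
\end{equation}
The function $\kappa\mapsto\kappa/(1+r\kappa)$ is strictly concave. Hence, almost everywhere in $E$,
\begin{equation}\label{eq:pointwise}
d<1,\qquad\dv Z=\sum_i\kappa_i\ge\frac n{1-d},
\end{equation}
with equality only if all the $\kappa_i$ equal $1/(1-d)$.

\emph{Step 2: integration.} Let $d_\ep$ be mollifications of $d$. By semiconcavity, the functions $\dv\nabla\Psi(-\nabla d_\ep)$ are locally uniformly bounded below, and they converge almost everywhere to $\sum_i\kappa_i$. By Fatou's lemma, the distributional divergence of $Z$ in $E$ is a measure not less than $\sum_i\kappa_i$. Consequently
\[
m:=\dv\big((1-d)Z\big)-(n+1)=(1-d)\dv Z-n
\]
is a nonnegative measure on $E$. The Lipschitz function $\eta:=\min\{d/\delta,1\}\min\{z/\ep,1\}$ vanishes on $\partial E$. Testing with $(\eta-t)_+$, letting $t\downarrow0$, and using \eqref{eq:Z}, we get
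\begin{equation}\label{eq:HK}
\int_E\eta\,dm+(n+1)\int_E\eta\,dy\le\frac{|E\cap\{d<\delta\}|+|E\cap\{z<\ep\}|}{\delta}.
\end{equation}

Let $\Sigma_\rho$ be the open $\rho$-neighborhood of $\Sigma$. Points of $E\cap\{d<\delta\}$ with a minimizing point $x\in K\setminus\Sigma_\rho$ have the form $x-t(\nu_E(x)-ce)$ with $0<t<\delta$. By the area formula their volume is at most $\delta\int(1-c\,\nu_E\cdot e)\,d\mu+C_\rho\delta^2$. The other points lie within $2\delta$ of $K\cap\Sigma_\rho$. By Vitali's covering lemma and Proposition \ref{prop:density}, their volume is at most $C\delta\mu(\Sigma_{2\rho})$ for small $\delta$. Let $\ep\to0$, $\delta\to0$ and $\rho\to0$ in \eqref{eq:HK}, in this order. We obtain
\[
m(E)+(n+1)|E|\le\int(1-c\,\nu_E\cdot e)\,d\mu .
\]
By \eqref{eq:Minkowski}, $m=0$.

\emph{Step 3: the equality case.} Let $U$ be a component of $E\cap\{d<1\}$. In $U$, the function $d$ is a weak solution of the uniformly elliptic equation $\dv\nabla\Psi(-\nabla d)=n/(1-d)$. Difference quotients give $d\in W^{2,2}_{loc}(U)$. By equality in \eqref{eq:pointwise}, $\nabla Z=(1-d)^{-1}\mathrm{Id}$ on $\nu^\perp$. Differentiating $\Phi(-\nabla d)=1$ gives $(\nabla Z)Z=0$. Hence the Sobolev map $y\mapsto y-(1-d)Z$ has zero derivative, and it equals a constant $o$. Since $g(Z)=1$,
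\[
d(y)=1-g(y-o)\qquad\text{in }U.
\]
This formula shows that $U$ is contained and relatively closed in the connected set $(B_1(o-ce)\cap\Omega)\setminus\{o\}$. So the two sets are equal.

Thus, up to a null set, $E$ is a countable disjoint union of sets $E_i=B_i\cap\Omega$, where the $B_i$ are unit balls and $\partial B_i\cap\Omega\subset K$. If $B_i\subset\Omega$, then $C_\theta(E_i)=(n+1)|E_i|$. Otherwise $E_i$ is a cap with some angle $\alpha_i$, and $\alpha_i\le\theta$ by Proposition \ref{prop:caps}. For a cap, $C_{\alpha_i}(E_i)=(n+1)|E_i|$. Distinct spheres meet in $\cH^n$-null sets and $c\le0$, so \eqref{eq:Minkowski} gives
\[
0=C_\theta(E)-(n+1)|E|\ge\sum_{\text{caps}}(\cos\alpha_i-\cos\theta)\,\cH^n(\mathrm{Tr}(E_i)).
\]
Therefore every $\alpha_i$ equals $\theta$. The union is finite because $|E|<\infty$.\qed

\section{Proof of Proposition \ref{prop:caps}}\label{sec:caps}
Suppose that $0\in\partial B\cap\partial\Omega\cap K$. After a rotation, $\nu_B(0)=\nu_\alpha:=\sin\alpha\,e_1+\cos\alpha\,e$. For $\gamma\in(\pi/2,\pi)$ let
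\[
Q_\gamma:=\{x\in\overline\Omega:x\cdot\nu_\gamma\ge0\}.
\]
This is a wedge of opening $\pi-\gamma$ contained in $\{x_1\ge0\}$.

By \eqref{eq:mono} we can choose a blowup sequence at $0$ along which the varifolds of $\partial^*E\cap\Omega$ converge to a varifold $V$ in $\R^{n+1}$, and the characteristic functions of the wetted regions converge weakly$^*$ to some $\vartheta:\partial\Omega\to[0,1]$. Then
\[
\spt\|V\|\subset Q_\alpha,\qquad\vartheta=1\ \text{ on }\{x_1<0\},\qquad V\ne0,
\]
the last by Proposition \ref{prop:density}. In $\Omega$ the varifold $V$ is stationary, and by \eqref{eq:interior} it has density at least one at each point of $\Gamma:=\spt\|V\|\cap\Omega$.

Let $\hat V$ be the sum of $V$ and the wall with multiplicity $|c|\vartheta$. It is stationary for admissible fields, and its mass ratios at $0$ are constant. By the monotonicity identity, $x\in P$ for $\hat V$-almost every pair $(x,P)$. Testing with $\phi(x)x$ shows that $\|\hat V\|$ is homogeneous, so $\Gamma$ is a cone. Testing with $\phi(|x|)e_1$ gives the balance of forces
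\begin{equation}\label{eq:balance}
\int_{B_1}x_1\,d\|\hat V\|=0 .
\end{equation}

\subsection{The blowup does not collapse onto the wall}
Suppose $\Gamma=\emptyset$. Testing with $z\phi\,e$ shows that the planes of $\hat V$ are horizontal. Testing with horizontal fields then shows that $\|\hat V\|$ is a constant multiple of $\cH^n\llcorner\partial\Omega$. The constant is $|c|$, as one sees on $\{x_1<0\}$. Thus
\[
\|V\|=|c|(1-\vartheta)\,\cH^n\llcorner\partial\Omega .
\]
By \eqref{eq:interior}, the rescaled copies of $K$ leave every compact subset of $\Omega$. Since $B\cap\Omega\subset E$, the rescaled copies of $\Omega\setminus E$ tend to the empty set locally in measure. Apply the divergence theorem on these copies to $\phi\,e$, with $\phi\ge0$, and pass to the limit. This gives
\[
\int_{\partial\Omega}(1-\vartheta)\phi\,d\cH^n\le\int\phi\,d\|V\|.
\]
So $\|V\|\le|c|\,\|V\|$ and $V=0$, a contradiction. Hence $\Gamma\neq\emptyset$.

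\subsection{The smallest wedge}
Since $\Gamma\ne\emptyset$, there is a largest $\gamma\in[\alpha,\pi)$ with $\Gamma\subset Q_\gamma$. Let $\Pi:=\{x\in\Omega:x\cdot\nu_\gamma=0\}$ be the slanted face of this wedge. We claim that $\Pi\subset\Gamma$.

If not, then $\Pi\cap\Gamma=\emptyset$ by (M2). Let $q:=-\cos\gamma\,e_1+\sin\gamma\,e\in\Pi$, and let $\Delta\subset\overline\Pi$ be the closed unit disc centered at $q$. It touches the wall only at $0$. Put
\[
\varphi(w):=\exp(-k|w-q|^2)-\exp(-k),\qquad w\in\Delta,
\]
with $k$ so large that $\varphi$ is strictly subharmonic where $|w-q|\ge\frac12$. Write points as $x=w+t\nu_\gamma$ with $w\perp\nu_\gamma$. For small $\delta>0$ we assert that
\begin{equation}\label{eq:Hopf}
t\ge\delta\varphi(w)\qquad\text{for all }x\in\overline\Gamma\text{ with }w\in\Delta .
\end{equation}
Otherwise $g:=t-\delta\varphi(w)$ has a negative minimum on this set. At a minimum point, $0\le t<\delta\varphi(w)\le C\delta\,w\cdot e$. So the point lies in $\Omega$, and $|w-q|<1$. Also $|w-q|>\frac12$, because $\Gamma$ has positive distance from the smaller disc. But there $H_g<0$ for small $\delta$, by the strict subharmonicity of $\varphi$. This contradicts (M1) and proves \eqref{eq:Hopf}.

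Every $x\in\Gamma$ has $x\cdot q>0$. Apply \eqref{eq:Hopf} to $\rho x$ and let $\rho\to0$. We get $x\cdot\nu_\gamma\ge\delta|\nabla\varphi(0)|\,x\cdot q$ on $\Gamma$, contrary to the maximality of $\gamma$. The claim follows.

We now have $\|\hat V\|\ge\cH^n\llcorner\Pi$. In $\{x_1<0\}$, the measure $\|\hat V\|$ equals $|c|\cH^n\llcorner\partial\Omega$. On $\Pi$ we have $x_1=|\cos\gamma|\,x\cdot q$. So \eqref{eq:balance} implies $|\cos\gamma|\le|\cos\theta|$. This is impossible, since $\pi/2\le\theta<\gamma<\pi$.\qed

\section{Proof of Theorem \ref{thm:exotic}}\label{sec:exotic}
In this section $n\ge2$ and $\theta<\pi/2$. We work in the wall, and write its points as $x=(x_1,x_2,x'')\in\R^n$.

\subsection{Drops in contact}
A \emph{drop} over a bounded $C^{1,1/4}$ domain $D\subset\R^n$ is a solution $u\in C^{1,1/4}(\overline D)$ of
\begin{equation}\label{eq:drop}
-\dv(Du/W)=n\ \text{ in }D,\qquad u=0\ \text{ on }\partial D,\qquad W:=\sqrt{1+|Du|^2}.
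\end{equation}
It is smooth and positive in $D$. Its \emph{pressure} is the function $f:=c-1/W$ on $\partial D$, which vanishes exactly where Young's law holds. If $\bn$ is the outer normal of $D$, the tensor
\[
S:=(W-c-nu)\,\mathrm{Id}-Du\otimes Du/W
\]
satisfies
\begin{equation}\label{eq:stress}
\dv S=0\ \text{ in }D,\qquad S\bn=-f\bn\ \text{ on }\partial D .
\end{equation}

\begin{lemma}\label{lem:criterion}
Consider finitely many drops over disjoint domains $D_j$, with pressures $f_j$ and normals $\bn_j$. If $\sum_jf_j\bn_j\,\cH^{n-1}\llcorner\partial D_j=0$, then the union of their subgraphs is critical.
\end{lemma}
\begin{proof}
Each graph has mean curvature $n$, and the horizontal part of its outer conormal is $\bn_j/W$. With $\lambda=n$, the difference of the two sides of \eqref{eq:EL} is therefore $-\sum_j\int_{\partial D_j}f_j\,X'\cdot\bn_j$.
\end{proof}

\begin{remark}
For small angles there is an explicit example. Given $\rho\in(0,1)$, take the cap of radius one over $B'_\rho$. For $r=|x|\ge\rho$, let $\sigma(r):=r-2\rho^nr^{1-n}$ and $u(r):=-\int_\rho^r\sigma/\sqrt{1-\sigma^2}$. This solves the equation in \eqref{eq:drop}. Since $\sigma(\rho)=-\rho$, it has the same pressure at $r=\rho$ as the cap. As $\sigma$ is increasing and strictly concave, $u$ returns to zero at a radius where $\sigma\in(0,\rho)$. If this value of $\sigma$ is $\sin\theta$, the cap and the ring around it form a critical set by Lemma \ref{lem:criterion}. By continuity in $\rho$, every small $\theta$ occurs.
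\end{remark}

To reach all acute angles we spread the tension of the ring over many caps. Let $N$ be a large integer and $\beta:=\pi/N$. The sector $\{|x_2|\le x_1\tan\beta\}$ has two faces, with outer normals
\[
m_\pm:=(-\sin\beta,\pm\cos\beta,0).
\]
In it we place $L$ caps in a row along the $x_1$-axis, followed by an arc of a ring. Reflections in the faces then produce $L$ concentric necklaces of $N$ caps inside one closed ring. All domains, and all functions on their boundaries, are taken even in each of $x_2,\dots,x_n$.

\subsection{The response of a drop to a small pressure}
There are two reference domains $D$. The \emph{cap} is $D=B'_s$, with the drop $u_0=\sqrt{1-|x|^2}-c$; for it we put $\varrho:=1$. For the \emph{ring}, put $\varrho:=(n-1)/n$, let $\ell$ be close to $2s$, and set $R:=\ell/(2\beta)$. Use the coordinates
\[
x=\big((R+t)\cos\beta\eta,\ (R+t)\sin\beta\eta,\ x''\big),\qquad D=\{t^2+|x''|^2<\varrho^2s^2\},
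\]
and consider functions that are $2$-periodic in $\eta$. The Euclidean metric is $dt^2+(\ell/2+\beta t)^2d\eta^2+|dx''|^2$, which extends smoothly to $\beta=0$. There $D$ is a straight cylinder of period $\ell$, and $u_0=\sqrt{\varrho^2-t^2-|x''|^2}-\varrho c$ solves \eqref{eq:drop} with zero pressure.

The cap has four \emph{contact points} $sm$, with normals $m\in\{m_+,m_-,e_1,-e_1\}$. The ring has one per period, at $(t,\eta,x'')=(-\varrho s,0,0)$, with normal $m=-e_1$. Near a contact point, $\partial D$ is a graph over a disc $\{|y|\le r_1\}\subset m^\perp\cong\R^{n-1}$ of small fixed radius. We call this part of $\partial D$ a \emph{window}. Fix a smooth symmetric vector field $Y$, depending smoothly on $\beta$ and $\ell$, such that $Y\cdot\bn>0$ on $\partial D$ and $Y=m$ in each window.

For small $h\in C^{1,1/4}(\partial D)$ with harmonic extension $\bar h$, let $D_h$ be the image of $D$ under $x\mapsto x+\bar hY$. This map does not change the coordinate $y$ in a window. Pull \eqref{eq:drop} back to $D$. The Schauder estimates for equations in divergence form and the implicit function theorem give a drop $u_h$ over $D_h$. Its pressure, pulled back to $\partial D$, defines a smooth map $h\mapsto\cP(h)\in C^{1/4}(\partial D)$, which also depends smoothly on $\beta$ and $\ell$.

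We linearize at $h=0$, with $\beta=0$ for the ring. Let $k:=(Y\cdot\bn)h$ be the normal displacement. The variation $v$ of $u$ solves
\[
\dv(ADv)=0,\qquad A=\frac1W\Big(\mathrm{Id}-\frac{Du_0\otimes Du_0}{W^2}\Big),\qquad v=k\tan\theta\ \text{ on }\partial D .
\]
On $\partial D$ we have $\partial_\bn^2u_0=-1/(\varrho c^3)$, and the variation of the pressure is $sc^2$ times that of $|Du|$. If $\mathcal N$ maps the boundary values of solutions of $\dv(ADv)=0$ to their normal derivatives, it follows that
\begin{equation}\label{eq:L}
\cP'(0)h=-\cL k,\qquad\cL:=s^2c\,\mathcal N-\varrho^{-1}\tan\theta .
\end{equation}
On $\partial D$ the normal eigenvalue of $A$ is $c^3$, and the tangential ones equal $c$. Hence $\cL$ is a self-adjoint classical pseudodifferential operator of order one, whose principal symbol is $s^2$ times the length of the covector \cite[Chapter 7]{T11}.

For the cap, $\cL$ is diagonalized by spherical harmonics. For the ring, it is diagonalized by spherical harmonics in $(t,x'')$ multiplied by $\cos(\pi i\eta)$, $i\ge0$. When $n=2$, these harmonics are the even and the odd function on two points. By the Dirichlet principle, the eigenvalues increase strictly with the degree and with $i/\ell$. By translation invariance they vanish in degree one, when $i=0$. The only such symmetric eigenfunction is
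\[
\omega:=x_1/s\ \text{ for the cap},\qquad\omega:=t/(\varrho s)\ \text{ for the ring}.
\]
For the cap, $\cL$ is therefore negative on constants and positive in degrees at least two. For the ring with $\ell=2s$, the kernel contains at most one further mode $\zeta=\cos(\pi i\eta)$, $i\ge1$. If there is none, we set $\zeta:=\cos(\pi\eta)$. In both cases,
\begin{equation}\label{eq:nonresonant}
\cL\zeta\ne0\qquad\text{for all $\ell<2s$ close to $2s$.}
\end{equation}

Given a small $f\in C^{1/4}(\partial D)$ and a small $\xi\in\R$, the implicit function theorem now provides a unique small solution $(h,\tau)$, or $(h,\tau,\sigma)$, of
\begin{equation}\label{eq:system}
\begin{aligned}
&\text{cap:}&&\cP(h)=f+\tau\omega,&&\textstyle\int k\omega=0,\\
&\text{ring:}&&\cP(h)=f+\tau\omega+\sigma\zeta,&&\textstyle\int k\omega=0,\quad\int k\zeta=\xi .
\end{aligned}
\end{equation}
Here $\tau,\sigma\in\R$. For the ring, $k$ and the integrals are computed at $\beta=0$, over one period. Let $G$ vanish on $\omega$, and also on $\zeta$ for the ring, and let it invert $\cL$ on the orthogonal complement. Uniformly for $\ell$ near $2s$,
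\begin{equation}\label{eq:expansion}
\big\|h+(Y\cdot\bn)^{-1}Gf\big\|_{C^{1,1/4}}\le C\big(\|f\|^2_{C^{1/4}}+\beta+|\xi|\big).
\end{equation}

We apply this to concentrated pressures. Given $M$ and a small $a>0$, let
\[
\cC:=\big\{p\in C^{1/4}(\R^{n-1}):\ p\ge0,\ \ \spt p\subset\{|y|\le a/2\},\ \ [p]_{1/4}\le Ma^{3/4}\big\}.
\]
This set is convex, and compact in the uniform topology. Let $Ip$ be the single layer potential of $p$ in $\R^n$, normalized so that its outer normal derivative on the boundary $\R^{n-1}$ of a half space is $p$. Its kernel is a positive multiple of $|y|^{2-n}$, or of $-\log|y|$ if $n=2$.

\begin{lemma}\label{lem:response}
Suppose that $f$ vanishes outside the windows and is given by an element of $\cC$ in each of them. Let $\beta,|\xi|\le a^2$. For small $a$ we have $\|h\|_{C^{1,1/4}}\le Ca^{3/4}$. In a window where $f=p$, the function $w:=h+s^{-2}Ip$ satisfies
\begin{equation}\label{eq:error}
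|Dw(y)|\le C(a^{3/2}+a^{3/4}|y|),\qquad[Dw]_{1/4,\{|y|\le a\}}\le Ca^{3/2}.
\end{equation}
Here $C=C(n,\theta,M)$. Moreover $h$ and the pulled-back $u_h$ in the $C^1$ norm, as well as $\tau$ and $\sigma$, depend continuously on the pressures in $\cC$ and on $\beta,\ell,\xi$.
\end{lemma}
\begin{proof}
Since $\|f\|_{C^{1/4}}\le Ca^{3/4}$, the bound on $h$ holds, and the right side of \eqref{eq:expansion} is at most $Ca^{3/2}$. The kernel of $G$ is smooth off the diagonal, so the other windows contribute $O(a^n)$ in $C^2$. At $y=0$ the principal symbols of $(Y\cdot\bn)^{-1}G$ and $s^{-2}I$ agree, up to an $O(\beta)$ term for the ring whose contribution is $O(a^2)$. Apart from that term, Taylor expansion of the symbol gives
\[
(Y\cdot\bn)^{-1}G-s^{-2}I=A_0+\sum_{i=1}^{n-1}y_iA_i
\]
in the window, where $A_0$ has order $-2$ and the other $A_i$ have order $-1$. Take $q:=\frac43(n-1)$, so that $W^{1,q}\subset C^{1/4}$. The $L^q$ and H\"older bounds for pseudodifferential operators \cite[Chapter 13]{T11} give
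\[
\|A_0p\|_{C^{1,1/4}}+\|A_ip\|_{C^{1/4}}\le C\|p\|_{L^q}\le Ca^{7/4},\qquad\|A_ip\|_{C^{1,1/4}}\le Ca^{3/4}.
\]
The product rule yields \eqref{eq:error}. Continuity follows from the Arzel\`a--Ascoli theorem and the uniqueness of small solutions of \eqref{eq:system}.
\end{proof}

\subsection{The contact problem}
We use the following estimate for the thin obstacle problem \cite{RS17}. If $v$ solves this problem for the Laplacian in $B'_1$, with an obstacle $\psi\in C^{1,1/4}$ on $B'_1\cap\R^{n-1}$, then on each closed half of $B'_{3/4}$,
\begin{equation}\label{eq:thin}
\|v\|_{C^{1,1/4}}\le C\big(\|v\|_{L^\infty(B_1')}+\|\psi\|_{C^{1,1/4}}\big).
\end{equation}

\begin{lemma}\label{lem:equilibrium}
Let $\Delta$ be the closed unit ball of $\R^{n-1}$. For each $\Lambda\ge1$ there are $\ep_0,M>0$ with the following property. Suppose that
\[
U(0)=0,\qquad\|U\|_{C^{1,1/4}(\Delta)}\le\Lambda,\qquad U\ge1/\Lambda\ \text{ for }\tfrac12\le|y|\le1,
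\]
and let $F\in[0,\ep_0]$. Then $\int Ip\,dp+2\int U\,dp$ has a unique minimizer $p$ among nonnegative measures on $\Delta$ of mass $F$. It has a density supported in $\{|y|\le\frac12\}$, with $[p]_{1/4}\le M$. The function $Ip+U$ attains its minimum over $\Delta$ at every point of $\spt p$. In the uniform norms, $p$ depends continuously on $(U,F)$.
\end{lemma}
\begin{proof}
We may assume $F>0$. Classical potential theory \cite{L72,ST97} gives existence and uniqueness. It also gives a constant $\kappa$ such that $Ip+U\ge\kappa$ quasi-everywhere on $\Delta$ and $Ip+U\le\kappa$ on $\spt p$. Averaging the first inequality over $\{|y|\le\frac12\Lambda^{-2}\}$ yields $\kappa\le1/(2\Lambda)+C(\Lambda)F$. Since $Ip\ge-CF$ in $\overline{B'_1}$, the second yields $U<1/\Lambda$ on $\spt p$ if $\ep_0$ is small. This locates the support.

It also shows that $|\kappa|\le C$ and $Ip\le C$ on $\spt p$. By the maximum principle for potentials, $|Ip|\le C$ in $B'_1$. The two inequalities say that $Ip$ solves the thin obstacle problem with obstacle $\kappa-U$. Since $p$ is its normal derivative, \eqref{eq:thin} gives the H\"older bound. In particular $Ip$ is continuous, so the first inequality holds everywhere. Continuous dependence follows from compactness and uniqueness.
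\end{proof}

There are two kinds of contact, and each has a \emph{gap function} $\gamma$ on $\{|y|\le r_1\}$.
\begin{itemize}
\item A \emph{side contact} is between a cap and the face with normal $m_+$. We set $\gamma(y):=-\sqrt{s^2-|y|^2}-h(y)$ in the window of $m_+$. Then $b:=-\min\gamma$ is the extent of $D_h$ in the direction $m_+$.
\item A \emph{radial contact} is between the window $e_1$ of a cap and the window $-e_1$ of the next cap or of the ring. Both carry the same pressure $p(y)$, with $y=(x_2,x'')$. Place the centers at $R'e_1$ and $R''e_1$, where $R''=R$ for the ring. We define $\gamma$ by requiring that the signed gap between the two boundaries, in the direction $e_1$, be $R''-R'+\gamma(y)$.
\end{itemize}
Let $j=1$ for a side contact and $j=2$ for a radial one, and write
\[
\gamma=js^{-2}(Ip+U).
\]
By Lemma \ref{lem:response}, $U$ is the sum of two terms. The first is smooth and uniformly convex, with a critical point at $0$ and bounds depending only on $n$ and $\theta$. The second satisfies \eqref{eq:error}. So there is $\Lambda=\Lambda(n,\theta)$ such that $a^{-2}(U(a\,\cdot)-U(0))$ satisfies the hypotheses of Lemma \ref{lem:equilibrium} whenever $a$ is small in terms of $M$.

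We fix $M$ and $\ep_0$ by that lemma and put $F_+:=\ep_0a^n$. For $F\in[0,F_+]$, let $\tilde p$ be the minimizer of mass $a^{-n}F$, and define the \emph{updated pressure of mass $F$} by
\begin{equation}\label{eq:update}
p^\sharp(y):=a\,\tilde p(y/a).
\end{equation}
It belongs to $\cC$, has integral $F$, depends continuously on the data, and inherits their symmetries.

If $p^\sharp=p$, then
\begin{equation}\label{eq:contact}
\gamma\text{ attains its minimum over the whole window at every point of }\spt p .
\end{equation}
Indeed, Lemma \ref{lem:equilibrium} gives this over $\{|y|\le a\}$. For $a\le|y|\le r_1$, the radial derivative of $\gamma$ is at least
\[
c_1|y|-C_1F_+|y|^{1-n}-C(a^{3/2}+a^{3/4}|y|),
\]
where $c_1,C_1>0$ depend only on $n$ and $\theta$. This is positive after we decrease $\ep_0$ and then $a$.

We next show that compression makes a cap narrower. Take $\beta=0$. Consider all caps with no pressure in the windows $\pm e_1$, and with the same pressure $p\in\cC$ in the windows $m_\pm=\pm e_2$, such that \eqref{eq:contact} holds for the side contact and $F:=\int p\le F_+$. Let $\cS$ be the set of the resulting pairs $(F,b)$. It is compact by Lemma \ref{lem:response}.

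\begin{lemma}\label{lem:narrow}
For small $a$, every $(F,b)\in\cS$ has $b=s$ if $F=0$, and $b<s$ if $F>0$.
\end{lemma}
\begin{proof}
If $F=0$, then $h=0$. Let $F>0$. By \eqref{eq:contact}, the normal of $D_h$ is $\pm e_2$ on the support of $f$. Integrating $\dv(Se_1)=0$ over $D_h$ gives $\tau\int_{\partial D_h}\omega\,\bn\cdot e_1=0$, and so $\tau=0$. In particular $h\ne0$.

Let $\cG(h):=\int_{D_h}(W-c-nu_h)\,dx$. By \eqref{eq:stress}, its derivative is
\[
\cG'(h)[g]=-\int_{\partial D_h}\cP(h)\,g\,Y\cdot\bn\,d\cH^{n-1},
\]
where $\cP(h)$, $g$ and $Y$ are transported from $\partial D$. Thus $\cG'(0)=0$, and $\cG''(0)$ is the quadratic form of $\cL$ in the normal displacements.

After pulling back, $\cG(h)$ is the minimum over $v$ of an integral over $D$ whose integrand is smooth in $(x,\bar h,D\bar h,v,Dv)$. At the minimizer, the Hessian of this integral is a bounded form on $H^1\times H^1_0$ that is coercive in the second variable. Its coefficients differ from those at $h=0$ by $O(\|h\|_{C^{1,1/4}})$ in $L^\infty$. The form $\cG''(h)$ is obtained by minimizing this Hessian in the second variable. Hence $\cG''(h)-\cG''(0)=O(\|h\|_{C^{1,1/4}})$ as a form on $H^{1/2}(\partial D)$. Write $\|\cdot\|$ for the $H^{1/2}$ norm, and integrate from $0$ to $h$. For symmetric $g$ we obtain
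\begin{equation}\label{eq:reciprocity}
-2\int pg\,dy=\int_{\partial D}(Y\cdot\bn)\,g\,\cL k+O(a^{3/4})\|k\|\,\|g\|.
\end{equation}

Points have zero capacity in $\R^n$. So we can choose $g=1$ on the two discs $\{|y|\le a\}$ with $\|g\|=o(1)$ as $a\to0$, and \eqref{eq:reciprocity} gives $F=o(1)\|k\|$. The choice $g=(Y\cdot\bn)^{-1}$ then gives $\int k=o(1)\|k\|$. Since $k$ has no component of degree one, it follows that $\int k\cL k\ge\|k\|^2/C$. Finally, the choice $g=h$ gives $\int ph\,dy<0$. On $\spt p$ we have $h=b-\sqrt{s^2-|y|^2}\ge b-s$. Hence $b<s$.
\end{proof}

\subsection{Closing the configuration}
The \emph{tension} $\cT$ of the ring is the integral of $W-c-nu_h$ over its section by a face of the sector. For the unperturbed straight cylinder, \eqref{eq:stress} holds on the section with $f=0$, so the trace of the corresponding tensor has integral zero. The tension of this cylinder is thus
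\[
\cT_0=\frac1{n-1}\int\frac{|Du_0|^2}{W}>0 .
\]
Fix $a$ so small that all the preceding statements hold and that always $\cT_0/2\le\cT\le2\cT_0$. Using Lemma \ref{lem:narrow} and the compactness of $\cS$, we make the following choices in order.
\begin{itemize}
\item[(a)] Choose $\ell_-<2s$ so close to $2s$ that \eqref{eq:nonresonant} and Lemma \ref{lem:response} apply on $[\ell_-,2s)$, and that $b<\ell_-/2$ whenever $(F_+,b)\in\cS$.
\item[(b)] Choose an integer $L$ such that $LF>2\cT_0$ whenever $(F,b)\in\cS$ and $b\le\ell_-/2$.
\item[(c)] Choose $\ell_+\in(\ell_-,2s)$ such that $b<\ell_+/2$ whenever $(F,b)\in\cS$ and $F\ge\cT_0/(2L)$.
\item[(d)] Choose $\xi_0\in(0,a^2]$ and a sign $\iota=\pm1$ such that, for the ring with $\beta=0$, $f=0$ and $\ell\in[\ell_-,\ell_+]$, we have $\iota\sigma<0$ at $\xi=\xi_0$ and $\iota\sigma>0$ at $\xi=-\xi_0$.
\end{itemize}
The last choice is possible because, at $\xi=0$, we have $\sigma=0$ and, by \eqref{eq:nonresonant}, $\partial_\xi\sigma\ne0$.

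Let $N$ be large. The unknowns are symmetric pressures $p_j,q_j\in\cC$ and numbers $F_j\in[0,F_+]$ for $1\le j\le L$, together with $\ell\in[\ell_-,\ell_+]$ and $\xi\in[-\xi_0,\xi_0]$. They range over a compact convex set. Cap $j$ carries $p_j$ in the window $m_+$, and its mirror image in the window $m_-$. It carries $q_j$ in the window $e_1$ and $q_{j-1}$ in the window $-e_1$, where $q_0:=0$. The ring carries $q_L$.

The shapes are determined by \eqref{eq:system}. Let $b_j$ be the extent of cap $j$ in the direction $m_+$, and let $\gamma_j$ be the gap function of the contact carrying $q_j$. We center cap $j$ at $R_je_1$, where
\[
R_{L+1}:=\ell/(2\beta),\qquad R_j:=R_{j+1}+\min\gamma_j .
\]
Then consecutive bodies just touch. The distance from $R_je_1$ to the faces satisfies
\begin{equation}\label{eq:distance}
R_j\sin\beta=\ell/2+O(L/N).
\end{equation}

We define a continuous self-map of the set of unknowns. Replace $p_j$ by its update \eqref{eq:update} of mass $F_j$. Replace $q_j$ by its update of mass
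\[
P_j:=2\sin\beta\,(F_1+\dots+F_j),
\]
which is at most $F_+$ for large $N$. Replace $F_j$, $\ell$ and $\xi$ by the projections onto their respective intervals of
\[
F_j+(b_j-R_j\sin\beta),\qquad\ell+\Big(\sum_jF_j-\cT\Big),\qquad\xi+\iota\sigma .
\]
Schauder's theorem gives a fixed point. At it, each of these increments vanishes if its variable is interior. It is nonnegative if the variable is at the upper endpoint, and nonpositive at the lower endpoint.

Consider any sequence of fixed points with $N\to\infty$. Along a subsequence all the unknowns converge. Moreover $q_j\to0$, since $P_j\to0$. By \eqref{eq:contact} and continuity, each $(F_j,b_j)$ converges to a point of $\cS$. Together with \eqref{eq:distance}, this excludes the following cases for large $N$.
\begin{itemize}
\item If $F_j=F_+$, then $b_j\ge R_j\sin\beta$, and in the limit $b_j\ge\ell_-/2$. This contradicts (a). Hence $b_j\le R_j\sin\beta$ for every $j$, with equality if $F_j>0$.
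\item If $\ell=\ell_-$, then $\sum_jF_j\le2\cT_0$, while in the limit every $b_j\le\ell_-/2$. This contradicts (b).
\item If $\ell=\ell_+$, then some $F_j\ge\cT_0/(2L)$, and in the limit $b_j=\ell_+/2$ for this $j$. This contradicts (c).
\item The cases $\xi=\pm\xi_0$ contradict (d).
\end{itemize}
So for large $N$ a fixed point also satisfies $\sum_jF_j=\cT$ and $\sigma=0$.

The resulting domains are disjoint. Each cap lies in its sector, because $b_j\le R_j\sin\beta$. Consecutive bodies have nonnegative gap in their windows. Elsewhere the bodies are disjoint because $\|h\|_{C^1}$ is small compared with $r_1^2$. By \eqref{eq:contact}, on $\spt q_j$ the two boundaries coincide and have opposite normals. On $\spt p_j$, the boundary of cap $j$ lies in a face and is tangent to it, so there it meets its mirror image with opposite normal.

It remains to see that the multipliers $\tau$ vanish. Integrate $\dv(Se_1)=0$ over cap $j$. With $P_0:=0$, \eqref{eq:stress} gives
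\[
\tau\int\omega\,\bn\cdot e_1=2F_j\sin\beta-P_j+P_{j-1}=0 .
\]
Next integrate it over the part of the ring in the sector. On the faces $Du_h\cdot m_\pm=0$ by symmetry, so $Sm_\pm=(W-c-nu_h)m_\pm$. Thus
\[
\tau\int\omega\,\bn\cdot e_1=P_L-2\cT\sin\beta=0 .
\]
In both cases the boundary integral on the left is positive, and so $\tau=0$.

The pressures of the drops are therefore exactly the functions $p_j$ and $q_j$, and they cancel in pairs. By Lemma \ref{lem:criterion}, the $LN$ caps and the ring form a critical set. Let $u$ be the sum of these drops, each extended by zero. It has the properties stated in Theorem \ref{thm:exotic}.\qed

\end{document}
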